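\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Chaining with one remainder]{Chaining with one remainder:\\
Short proofs of the contraction principle\\ and the majorizing measure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Handel's contraction principle bounds the chaining functionals of a
metric space in terms of the entropy numbers of its subsets. We prove it
in full generality by splitting each cell of a partition into small pieces
and one remainder, according to a single threshold. The same splitting
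gives a self-contained proof of Talagrand's majorizing measure theorem,
in which the remainder consists of the points that cannot be located
from a noisy observation. The Gaussian part of this proof amounts to
completing a square and applying the Cauchy--Schwarz inequality. It uses
no Sudakov minoration, concentration of measure, information theory, or
minimax duality.
\end{abstract}

\maketitle

\section{Introduction}

The size of a Gaussian process is determined, up to a universal factor, by
the distances between its variables. The precise statement is the
majorizing measure theorem of Fernique and Talagrand.

\begin{thm}[\cite{Tal87,Tal14}]
\label{thm:mm}
For a centered Gaussian process $(X_x)_{x\in T}$, put
$d(x,y)=\|X_x-X_y\|_{L^2}$ and
$G(T)=\sup\{\E\max_{x\in F}X_x:F\subseteq T\text{ finite}\}$. Then
$$
	G(T)\asymp\gamma_2^*(T):=
	\inf_{(T_n)}\sup_{x\in T}\sum_{n\ge 0}2^{n/2}d(x,T_n),
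$$
where $T_n$ ranges over the subsets of $T$ with fewer than $2^{2^n}$
points.
\end{thm}

The difficult half is the lower bound on $G(T)$, for which good
approximations of $T$ must be found at all scales at once. Talagrand
builds them by a greedy partitioning scheme, driven by Sudakov's
inequality and Gaussian concentration \cite{Tal92,Tal14,Tal21}.
Van Handel \cite{vH16b} separated the construction from its probabilistic
input. His main result, the \emph{contraction principle} (Theorem
\ref{thm:contr} below), produces good partitions of any metric space from
entropy estimates for its subsets. He applied it to Banach lattices, to
random matrices, and to a short proof of Theorem \ref{thm:mm}, which again
rests on Sudakov's inequality and concentration.

More recent proofs of Theorem \ref{thm:mm} go through information theory.
Liu \cite{Liu25} introduced a rate-distortion integral and related it to
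majorizing measures by the minimax theorem. Zadik \cite{Zad26} bounded this
integral by $G(T)$ by comparing the least squares and Bayes estimators in
Gaussian noise, and Pathak and Zhivotovskiy \cite{PZ26b} extended his
argument beyond the Gaussian case.

The purpose of this paper is to give simpler proofs of both the
contraction principle and Theorem \ref{thm:mm}. They come from one
construction. At stage $n$ we cut each cell into fewer than $2^{2^n}$
pieces that are smaller than the cell by a fixed factor, and one
remainder, which we leave intact. Along the cells that contain a given
point, the terms of the chaining sum then decay geometrically, except at
the stages where the point falls in the remainder. Only those stages have
to be paid for, and each theorem follows from a one-line choice of the
remainder.

Partitions into small pieces and one leftover piece go back to Talagrand's
scheme, and the estimation problem that we use in the Gaussian case is the
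one studied in \cite{Cha14,PZ26a,Zad26}. Our contribution is to choose the
remainder in terms of the actual diameter of the cell. This removes the
level sets, error terms and index shifts from the proofs of the contraction
principle in \cite{vH16b}. It also leads from the least squares estimator
directly to partitions, without a prior, a rate-distortion integral, or a
majorizing measure in between.

Section \ref{sec:defn} fixes notation. The contraction principle is proved
in section \ref{sec:contract} and Theorem \ref{thm:mm} in section
\ref{sec:mm}, which ends with a comparison with earlier proofs. No result
from the papers cited above is used in the arguments.

\section{Basic definitions and notation}
\label{sec:defn}

We follow the conventions of \cite{vH16b}. Throughout, $T$ is a nonempty
subset of a metric space $(M,d)$, and $N_n:=2^{2^n}$, so that
$N_{n+1}=N_n^2$.

\begin{defn}
The \emph{entropy numbers} of $A\subseteq M$ are
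$$
	e_n(A):=\inf_{S\subseteq M,\ |S|<N_n}\ \sup_{x\in A}d(x,S),
	\qquad n\ge 0.
$$
\end{defn}

Since $N_0=2$, we have $\diam(A)\le 2e_0(A)$.

\begin{defn}
Partitions $(\mathcal{A}_n)_{n\ge0}$ of $T$ form an \emph{admissible
sequence} if each refines the previous one and $|\mathcal{A}_n|<N_n$. We
write $A_n(x)$ for the cell of $\mathcal{A}_n$ containing $x$, and
$D_n(x):=\diam(A_n(x))$. For $\alpha>0$ and $p\ge1$, the \emph{chaining
functional} is
$$
	\gamma_{\alpha,p}(T):=\inf_{(\mathcal{A}_n)}\sup_{x\in T}
	\Bigg[\sum_{n\ge0}(2^{n/\alpha}D_n(x))^p\Bigg]^{1/p},
$$
and $\gamma_2(T):=\gamma_{2,1}(T)$.
\end{defn}

Picking a point in each cell shows that $\gamma_2^*(T)\le\gamma_2(T)$.
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide universal constants, and
$0\cdot\infty=0$. Indices of a Gaussian process that are at distance zero
are identified.

\section{The contraction principle}
\label{sec:contract}

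\subsection{Statement of the contraction principle}

The following is \cite[Theorem 3.1]{vH16b}.

\begin{thm}[Contraction principle]
\label{thm:contr}
Suppose that $a\ge0$ and the functions $s_n\ge0$ on $T$ satisfy
\begin{equation}
\label{eq:hyp}
	e_n(A)\le a\diam(A)+\sup_{x\in A}s_n(x)
	\qquad\text{for all }n\ge0,\ A\subseteq T.
\end{equation}
Then for all $\alpha>0$ and $p\ge1$, with a constant $C_\alpha$ depending
on $\alpha$ alone,
$$
	\gamma_{\alpha,p}(T)\le C_\alpha\big(a\,\gamma_{\alpha,p}(T)+S\big),
	\qquad
	S:=\sup_{x\in T}\Bigg[\sum_{n\ge0}(2^{n/\alpha}s_n(x))^p\Bigg]^{1/p}.
$$
\end{thm}

\subsection{The splitting lemma}

We first carry out the construction described in the introduction. Put
$\theta:=2^{-1-1/\alpha}$.

\begin{lem}
\label{lem:split}
Let $T$ be bounded. For each $n\ge0$ and each $A\subseteq T$ of positive
diameter, let $R_n(A)\subseteq A$ be such that $A\setminus R_n(A)$ is
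covered by fewer than $N_n$ sets of diameter at most $\theta\diam(A)$. Set
$R_n(A)=\varnothing$ if $\diam(A)=0$. Then there is an admissible sequence
such that for every $x\in T$
$$
	\Bigg[\sum_{n\ge0}(2^{n/\alpha}D_n(x))^p\Bigg]^{1/p}
	\le 2\diam(T)+\frac1\theta
	\Bigg[\sum_{n\in I(x)}(2^{n/\alpha}D_n(x))^p\Bigg]^{1/p},
$$
where $I(x):=\{n:x\in R_n(A_n(x))\}$.
\end{lem}

\begin{proof}
Let $\mathcal{A}_0=\{T\}$. To obtain $\mathcal{A}_{n+1}$, partition each
$A\in\mathcal{A}_n$ into $R_n(A)$ and fewer than $N_n$ sets of diameter at
most $\theta\diam(A)$. The sequence is admissible, as
$|\mathcal{A}_{n+1}|\le N_n|\mathcal{A}_n|<N_{n+1}$ by induction.

Fix $x$. We have $D_{n+1}(x)\le D_n(x)$ for all $n$, and
$D_{n+1}(x)\le\theta D_n(x)$ for $n\notin I(x)$. Hence
$u_n:=2^{n/\alpha}D_n(x)$ satisfies
$$
	u_{n+1}\le\tfrac12u_n+2^{1/\alpha}u_n\mathbf{1}_{n\in I(x)}.
$$
By the triangle inequality in $\ell_p$, the finite number
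$U_m:=\|(u_n)_{n\le m}\|_p$ obeys
$$
	U_m\le\diam(T)+\tfrac12U_m+2^{1/\alpha}\|(u_n)_{n\in I(x)}\|_p.
$$
Rearrange and let $m\to\infty$.
\end{proof}

\subsection{Proof of the contraction principle}

The remainder will be the part of a cell on which $s_n$ exceeds a fixed
fraction of the diameter.

\begin{proof}[Proof of Theorem \ref{thm:contr}]
Put $\varepsilon=\theta/5<1/10$. We may assume that $S<\infty$, and that
$a\le\varepsilon$, since otherwise the claim holds with
$C_\alpha=1/\varepsilon$. By \eqref{eq:hyp},
$$
	\diam(T)\le2e_0(T)\le2a\diam(T)+2S.
$$
If $T$ is unbounded, this forces $a>0$, so that
$a\gamma_{\alpha,p}(T)=\infty$ and there is nothing to prove. If $T$ is
bounded, it gives $\diam(T)\le3S$.

For $A\subseteq T$ of positive diameter, let
$$
	R_n(A):=\{x\in A:s_n(x)>\varepsilon\diam(A)\}.
$$
Applying \eqref{eq:hyp} to $A\setminus R_n(A)$, if this set is nonempty,
gives
$$
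	e_n(A\setminus R_n(A))\le2\varepsilon\diam(A)<\tfrac\theta2\diam(A).
$$
So $A\setminus R_n(A)$ is covered by fewer than $N_n$ balls of diameter at
most $\theta\diam(A)$, and Lemma \ref{lem:split} applies. For $n\in I(x)$
we have $D_n(x)<s_n(x)/\varepsilon$ by the definition of $R_n$. Therefore
$\gamma_{\alpha,p}(T)\le(6+5\theta^{-2})S$.
\end{proof}

\begin{rem}
The application to random matrices in \cite{vH16b} needs Theorem
\ref{thm:contr} for distances that only satisfy
$d(x,y)\le\kappa(d(x,z)+d(z,y))$. We used the triangle inequality only to
bound the diameter of a ball, so the same proof covers this case with
$\varepsilon=\theta/(5\kappa)$ and a constant that also depends on $\kappa$.
\end{rem}

\section{The majorizing measure theorem}
\label{sec:mm}

\subsection{Gaussian processes}
\label{sec:gauss}

In this subsection $T$ is finite. Taking a square root of the covariance
matrix, we may assume that $T\subset\mathbb{R}^k$ and
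$X_x=\langle g,x\rangle$ for a standard Gaussian vector $g$. Then $d$ is
the Euclidean distance.

Let $\Pi(w)$ be the point of $T$ nearest to $w\in\mathbb{R}^k$, with ties
broken by a fixed ordering of $T$. If we observe $x+g/t$ and estimate $x$
by the nearest point of $T$, we make the error
$$
	\rho(t,x):=\|\Pi(x+g/t)-x\|,\qquad t>0.
$$
We need two facts about it. The first is that a large error causes a drop
in the interpolation functional
$$
	K(t,x):=\E\max_{y\in T}
	\Big\{\langle g,y\rangle-\frac t2\|x-y\|^2\Big\},\qquad t\ge0.
$$

\begin{lem}
\label{lem:interp}
For $x\in T$ we have $0\le K(\,\cdot\,,x)\le G(T)$, and for $0\le s<t$
$$
	K(s,x)-K(t,x)\ge\frac{t-s}{2}\,\E[\rho(t,x)^2].
$$
\end{lem}

\begin{proof}
For the first claim, take $y=x$ or drop the penalty. For the second, the
identity
$$
	\langle g,y\rangle-\frac t2\|x-y\|^2=
	\langle g,x\rangle+\frac{\|g\|^2}{2t}-\frac t2\|x+g/t-y\|^2
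$$
shows that the maximum in $K(t,x)$ is attained at $y=\Pi(x+g/t)$. Use this
$y$ as a competitor in $K(s,x)$.
\end{proof}

The second fact is that few separated points can all have a small error.

\begin{lem}
\label{lem:pack}
Let $t,r>0$, and let $x_1,\ldots,x_N\in T$ satisfy $2r<\|x_i-x_j\|\le D$
for $i\ne j$ and $\PP[\rho(t,x_i)\le r]\ge\frac34$ for all $i$. Then
$N\le\frac{16}{9}e^{t^2D^2}$.
\end{lem}

\begin{proof}
The sets $V_i:=\{w:\|\Pi(x_1+w/t)-x_i\|\le r\}$ are disjoint. With
$h_i:=t(x_i-x_1)$, the event $\rho(t,x_i)\le r$ is the event
$g+h_i\in V_i$. By a change of variables and Cauchy--Schwarz,
$$
	\tfrac34\le\PP[g+h_i\in V_i]
	=\E\big[\mathbf{1}_{V_i}(g)\,e^{\langle g,h_i\rangle-\|h_i\|^2/2}\big]
	\le\PP[g\in V_i]^{1/2}e^{t^2D^2/2}.
$$
Square and sum over $i$.
\end{proof}

We now take the remainder to be the set of points that are hard to locate.

\begin{thm}
\label{thm:lower}
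$\gamma_2(T)\lesssim G(T)$ for finite $T$.
\end{thm}

\begin{proof}
For $n\ge0$ and $A\subseteq T$ of diameter $D>0$, let
$$
	R_n(A):=\Big\{x\in A:
	\PP\Big[\rho\Big(\frac{2^{n/2}}{4D},x\Big)>\frac D{12}\Big]>\frac14\Big\}.
$$
Take a maximal subset of $A\setminus R_n(A)$ whose points are more than
$D/6$ apart. By Lemma \ref{lem:pack} and $\frac{16}9e^{1/16}<2$, it has at
most $\frac{16}9e^{2^n/16}<N_n$ points. The closed balls of radius $D/6$
around them cover $A\setminus R_n(A)$ and have diameter at most
$D/3<2^{-3/2}D$. Thus Lemma \ref{lem:split} applies with $\alpha=2$ and
$p=1$.

Fix $x\in T$. As long as $D_n(x)>0$, put $t_n:=2^{n/2}/(4D_n(x))$, and let
$t_{-1}:=0$. Since $D_n(x)$ is nonincreasing, $t_{n-1}\le t_n/\sqrt2$. If
$n\in I(x)$, then $\E[\rho(t_n,x)^2]\ge\frac14(D_n(x)/12)^2$, so Lemma
\ref{lem:interp} gives
$$
	K(t_{n-1},x)-K(t_n,x)\gtrsim t_nD_n(x)^2=\tfrac14\,2^{n/2}D_n(x).
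$$
The differences on the left are nonnegative for the other $n$ as well, and
they telescope. Hence
$$
	\sum_{n\in I(x)}2^{n/2}D_n(x)\lesssim G(T).
$$
Finally $\diam(T)\le\sqrt{2\pi}\,G(T)$, because
$\E\max(X_y,X_z)=d(y,z)/\sqrt{2\pi}$. Both terms on the right side of Lemma
\ref{lem:split} are therefore $\lesssim G(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mm}}

What remains is standard: the passage to infinite $T$, and the classical
chaining bound \cite[section 2.2]{Tal14}. We include both for completeness.

\begin{proof}[Proof of Theorem \ref{thm:mm}]
As $\gamma_2^*(T)\le\gamma_2(T)$, it suffices to prove the following two
bounds.

\textbf{The bound $\gamma_2(T)\lesssim G(T)$.} For each nonempty finite
$F\subseteq T$, Theorem \ref{thm:lower} provides an admissible sequence
$(\mathcal{A}_n^F)$ of $F$ whose chaining sums are at most $CG(T)$, with
$C$ universal. Take an ultrafilter on the collection of these $F$ that
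contains $\{F:x\in F\}$ for each $x\in T$. Write $x\sim_ny$ if the set of
$F$ for which $x,y$ lie in a common cell of $\mathcal{A}_n^F$ belongs to the
ultrafilter. Any finitely many statements $x\sim_ny$ or $x\not\sim_ny$ that
are true are then realized by a single $F$ containing all the points
involved. It follows that the $\sim_n$ are equivalence relations whose
classes form an admissible sequence of $T$. It also follows that
$\sum_{n\le m}2^{n/2}d(y_n,z_n)\le CG(T)$ whenever $y_n,z_n\in A_n(x)$ for
$n\le m$. Take the supremum over $y_n,z_n$ and $m$.

\textbf{The bound $G(T)\lesssim\gamma_2^*(T)$.} Let $|T_n|<N_n$ and
$L:=\sup_x\sum_n2^{n/2}d(x,T_n)<\infty$. In particular, $T_0$ is a single
point $x_0$. With $0/0=0$, put
$$
	Z:=\sup_{n\ge0}\ \max_{y\in T_n,\,z\in T_{n+1}}
	\frac{|X_y-X_z|}{2^{n/2}d(y,z)}.
$$
There are at most $8^{2^n}$ pairs at level $n$. So for $u\ge3$ a union
bound gives
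$\PP[Z>u]\le2\sum_n(8e^{-u^2/2})^{2^n}\le32e^{-u^2/2}$, and
$\E Z\lesssim1$. Given $x\in T$, let $x_n$ be a nearest point of $T_n$.
Then $X_{x_n}\to X_x$ in $L^2$, so almost surely
$$
	X_x-X_{x_0}\le Z\sum_{n\ge0}2^{n/2}d(x_n,x_{n+1})\le2LZ.
$$
Thus $G(T)\le2L\,\E Z\lesssim L$.
\end{proof}

\subsection{Discussion}

We close by saying which ingredients are borrowed and which earlier steps
have become unnecessary.

The closest relative of section \ref{sec:contract} is the second proof of
the contraction principle in \cite{vH16b}, from which we take the idea of
absorbing a small multiple of the chaining sum. That proof sorts each cell
into $n$ level sets of $s_n$, measured against $\diam(T)$, and then covers
each level set. This leaves an additive error at every scale and produces
too many cells, so the sequence has to be reindexed. Comparing $s_n$ with
the diameter of the cell shows that two classes are enough, and that one
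of them need not be covered at all.

The shape of the partition in Lemma \ref{lem:split} is Talagrand's
\cite[section 2.6]{Tal14}, \cite[section 2.9]{Tal21}; see also the
pointwise version of Hu, Wang and Wu \cite[section 3]{HWW26}. In those
schemes a growth condition pays for the leftover piece by a drop in a
functional, and a further argument selects scales along which the drops can
be added. In the proof of Theorem \ref{thm:lower} no selection is needed,
because the parameters $t_n$ increase geometrically whatever the cells do.

The telescoping of a penalized extremum is van Handel's interpolation
method \cite{vH16a,vH16b}. The link between the quadratic penalty and the
least squares error appears in Chatterjee's work \cite{Cha14}. Lemma
\ref{lem:interp} is a one-step form of the identities of Pathak and
Zhivotovskiy \cite{PZ26a} and Zadik \cite{Zad26}, which express $G(T)$ as an
integral of this error. Lemma \ref{lem:pack} is a standard testing bound of
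Fano type (cf.\ \cite[chapter 2]{Tsy09}); statistical lower bounds of this
kind were used in \cite{PZ26a} to derive Sudakov's inequality.

Starting from the integral identity, the proof in \cite{Zad26} uses the
Bayes risk, the I--MMSE formula, the rate-distortion integral, and Liu's
minimax argument \cite{Liu25}. It arrives at a majorizing measure, which
must still be converted into nets or partitions to obtain Theorem
\ref{thm:mm} as stated here. The proof in \cite{PZ26b} follows the same
route, with the chain rule for mutual information in place of the I--MMSE
formula. In section \ref{sec:gauss}, all of these steps are replaced by
Lemmas \ref{lem:split} and \ref{lem:pack}.

\begin{thebibliography}{99}

\bibitem{Cha14}
S. Chatterjee, \emph{A new perspective on least squares under convex
constraint}, Ann. Statist. \textbf{42} (2014), 2340--2381.

\bibitem{HWW26}
X. Hu, H. Wang, and X. Wu, \emph{Chaining, tree and measure for some
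canonical processes}, arXiv:2610.01709 (2026).

\bibitem{Liu25}
J. Liu, \emph{Simple and sharp generalization bounds via lifting},
arXiv:2508.18682 (2025).

\bibitem{PZ26a}
R. Pathak and N. Zhivotovskiy, \emph{Gaussian width of convex sets via
integral decompositions, projections, and the distribution of intrinsic
volumes}, arXiv:2603.02714 (2026).

\bibitem{PZ26b}
R. Pathak and N. Zhivotovskiy, \emph{A remark on the majorizing measures
theorem for general processes}, arXiv:2606.03973 (2026).

\bibitem{Tal87}
M. Talagrand, \emph{Regularity of Gaussian processes}, Acta Math.
\textbf{159} (1987), 99--149.

\bibitem{Tal92}
M. Talagrand, \emph{A simple proof of the majorizing measure theorem},
Geom. Funct. Anal. \textbf{2} (1992), 118--125.

\bibitem{Tal14}
M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes},
Springer, 2014.

\bibitem{Tal21}
M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes:
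Decomposition Theorems}, second edition, Springer, 2021.

\bibitem{Tsy09}
A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer,
2009.

\bibitem{vH16a}
R. van Handel, \emph{Chaining, interpolation, and convexity},
arXiv:1508.05906 (2015).

\bibitem{vH16b}
R. van Handel, \emph{Chaining, interpolation, and convexity II: The
contraction principle}, arXiv:1610.05199 (2016).

\bibitem{Zad26}
I. Zadik, \emph{A Bayesian proof and interpretation of Talagrand's
majorizing measure theorem}, arXiv:2605.30321 (2026).

\end{thebibliography}

\end{document}
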